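\documentclass[]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}'}
\newcommand{\p}{\mathbf{v}_+}
\newcommand{\m}{\mathbf{v}_-}

\begin{document}

\subjclass[2020]{Primary 57K45; Secondary 57K18.}
\keywords{Khovanov cohomology, surface-knot, Khovanov-Jacobsson number.}

\title[A short proof of Tanaka's theorem]
{A short proof of Tanaka's theorem on invariants of surface-knots
derived from Bar-Natan's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov's cohomology theory assigns an integer to a surface-knot, and
Bar-Natan's theory refines this integer to a polynomial in a variable $t$.
Tanaka showed that the polynomial depends only on the genus.
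We give a short proof by putting $t=1/4$. At this value the theory
restricts to a lattice, where a Reidemeister move is forced to act on
cohomology by a signed permutation matrix. The proof needs no formula for
the Reidemeister maps, no unknotting theorem for surfaces, and no isotopy
invariance of the cobordism maps.
\end{abstract}

\maketitle

\section{Introduction}

In Khovanov's cohomology theory \cite{Kh1}, a cobordism between links
induces a homomorphism, which is well defined up to sign \cite{Jac,Kh2}.
A {\it surface-knot} $F$, that is, a closed connected oriented surface in
$\R^4$ (smooth, or locally flat and piecewise linear), is a cobordism from
the empty link to itself. It therefore determines a nonnegative integer
$KJ(F)$, its {\it Khovanov-Jacobsson number}. Carter, Saito and Satoh
\cite{CSS} computed this number for certain families of $T^2$-knots.
Tanaka \cite{Ta} used Bar-Natan's theory \cite{BN} to define a refinement
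$BN(F)\in\Z[t]$, whose value at $t=0$ is $KJ(F)$, and determined it
completely. The purpose of this paper is to give a simpler proof of his result.

\begin{theorem}[Tanaka]\label{th-main}
Let $F$ be a surface-knot of genus $g\geq 0$.
\begin{itemize}
\item[(i)] For even $g$, the invariant $BN(F)$ vanishes.
\item[(ii)] For odd $g$, it equals $2^g t^{(g-1)/2}$.
\end{itemize}
\end{theorem}

\begin{cor}[Rasmussen, Tanaka]\label{cor-KJ}
Every $T^2$-knot has Khovanov-Jacobsson number $2$.
\end{cor}

We know of two earlier methods. Tanaka adds trivial handles to $F$ until
it becomes ribbon-move equivalent to a trivial surface-knot. This relies on
the unknotting theorem of Hosokawa and Kawauchi \cite{HK}, and on the
invariance of the induced maps under isotopies and ribbon-moves.
Rasmussen \cite{Ras}, for tori, and Sano \cite{Sa2}, for all genera and a
more general theory, instead follow Lee's generators \cite{Lee} through a
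movie of $F$. The main work in this second method is to find the exact scalar
by which each Reidemeister map multiplies each generator. It is done case by
case from explicit formulas for the maps; see \cite[Section 3]{Ras},
\cite[Appendix A]{Sa1} and \cite[Section 3.1]{Sa2}.

We keep the outline of the second method and remove that work. At $t=1/4$,
the cochain complexes contain lattices whose cohomology has Lee's generators
as a $\Z$-basis. A Reidemeister map is local, so it sends each generator to a
multiple of one generator. It is invertible over $\Z$, so the multiple is
$\pm1$. Since the invariant is a monomial of known degree, this one value of
$t$ determines it.

The ingredients have the following sources. The generators are Lee's, and the
proof of Lemma~\ref{lem-basis} is the coloring argument of Wehrli \cite{W};
see also \cite{BM}. Lemma~\ref{lem-move} is an integral form of the formulas
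of Rasmussen and Sano. Our lattice is isomorphic to the Frobenius algebra
$\Z[Y]/(Y^2-Y)$, which Sano \cite{Sa2} uses to fix signs. Determining a map up
to sign from its invertibility is a device from the proofs of functoriality in
\cite{Kh2,BN}. Our contribution is to notice that, on this lattice, locality
and invertibility replace all the Reidemeister computations.

Sections~\ref{sec-BN} and~\ref{sec-inv} contain only the construction of
$BN(F)$. The whole proof of Theorem~\ref{th-main} is in Section~\ref{sec-pf}.

\section{Bar-Natan's cohomology theory}\label{sec-BN}

We use the notation of \cite{Ta}, and refer to \cite{BN,Kh3} for the construction.

\subsection{The graded algebra $V'$ and the TQFT $\F$}
Let $V'=\Z[X]$, regarded as a free module over $\Z[t]$, where $t=X^2$, with
basis $\p=1$ and $\m=X$. It is graded by
$$\deg X^k=1-2k,$$
so multiplication by $t$ has degree $-4$. Let $m'$ and $\iota'$ be its
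multiplication and unit, and define $\Z[t]$-linear maps
$$\begin{array}{ll}
\Delta'(\p)=\p\otimes\m+\m\otimes\p, \qquad & \epsilon'(\p)=0,\\[2pt]
\Delta'(\m)=\m\otimes\m+t\,\p\otimes\p, & \epsilon'(\m)=1.
\end{array}$$
This Frobenius algebra defines a TQFT $\F$. It takes $k$ circles to the $k$th
tensor power of $V'$ over $\Z[t]$, and takes a merge, a split, a birth and a
death to $m'$, $\Delta'$, $\iota'$ and $\epsilon'$ respectively.

\subsection{The cochain complex}
A {\it resolution} of a link diagram $D$ is the collection of circles obtained
by choosing the $0$- or the $1$-smoothing at every crossing. Up to grading
shifts, the complex $C(D,\F)$ is the direct sum of the modules $\F(D_v)$ over
all resolutions $D_v$. Its coboundary map $d$ is a signed sum of the maps
$m'$ and $\Delta'$ given by the saddles which change one $0$-smoothing to a
$1$-smoothing. For the empty diagram and for a single circle, the complex is
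$\Z[t]$ and $V'$ respectively, with $d=0$.

\section{The surface-knot invariant}\label{sec-inv}

\subsection{The maps induced by elementary moves}
A link cobordism is presented by a {\it movie}: a finite sequence of diagrams
in which, up to planar isotopy, consecutive diagrams $D$ and $D'$ differ by one
Morse move or Reidemeister move inside a disk $B$. Each move has a cochain map
$f:C(D,\F)\to C(D',\F)$.

\begin{itemize}
\item[(M)] For a birth, a death or a saddle, $f$ is obtained by performing the
move on every resolution and applying $\F$. Its degree is $1$, $1$ or $-1$
respectively.
\item[(R)] For a Reidemeister move, $f$ is a cochain homotopy equivalence of
degree $0$. The matrix entries of $f$, of its homotopy inverse and of the two
homotopies are $\Z$-linear combinations of maps $\F(\Sigma)$, where $\Sigma$
is a cobordism between resolutions which is a product outside $B$.
\end{itemize}
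Statement (R) is the form in which Bar-Natan constructs the Reidemeister maps
\cite[Sections 4.3, 5 and 6]{BN}. We need nothing else about them.

\subsection{The invariant $BN(F)$}
For a movie of a cobordism $S$, let $\psi_S$ be the map on cohomology induced by
the composite of these cochain maps \cite[Section 8.1]{BN}. It has degree
$\chi(S)$. For a surface-knot $F$, the element $\psi_F(1)\in\Z[t]$ is thus a
monomial, and $BN(F)$ is $\pm\psi_F(1)$, with the sign that makes the
coefficient nonnegative. Putting $t=0$ gives Khovanov's theory and the number
$KJ(F)$. We shall compute $\psi_F(1)$ from an arbitrary movie, so we do not need
to know beforehand that $BN(F)$ is independent of the movie.

\section{Proof}\label{sec-pf}

Put $t=1/4$, extend the scalars to $\Q$, and set $a=\frac12\p+\m$ and
$b=\frac12\p-\m$. Then
\begin{equation}\label{eq-table}
\begin{array}{lll}
m'(a\otimes a)=a, & \Delta'(a)=a\otimes a, & \epsilon'(a)=1,\\[2pt]
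m'(b\otimes b)=b, & \Delta'(b)=-b\otimes b,\quad & \epsilon'(b)=-1,\\[2pt]
m'(a\otimes b)=m'(b\otimes a)=0,\quad & \iota'(1)=a+b. &
\end{array}
\end{equation}
All the coefficients are integers, so every map $\F(\Sigma)$ preserves the
tensor powers of the lattice $W=\Z a\oplus\Z b$. These powers form a complex
$C(D,W)$ of free abelian groups. The maps and homotopies in (M) and (R) restrict
to these complexes. In particular, a Reidemeister move induces an isomorphism
on their cohomology {\it over $\Z$}.

The complex $C(D,W)$ has a basis of {\it states}, that is, resolutions with each
circle colored $a$ or $b$. A state colors the {\it edges} of $D$, which are the
arcs between consecutive crossings and the circles without crossings.
By \eqref{eq-table}, colors are constant along each component of a cobordism.
Hence:
\begin{itemize}
\item[($*$)] If $\Sigma$ is a product outside a disk $B$, then every state
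occurring in $\F(\Sigma)(s)$ has the same colors as the state $s$ outside $B$.
\end{itemize}

Shade the regions of $D$ as a checkerboard, leaving the unbounded one white.
Given a direction on an edge, color the edge $a$ if the shaded side is on its
left, and $b$ otherwise. The shaded side switches whenever a strand passes
through a crossing. So the orientations of the underlying link correspond
bijectively to the {\it alternating} colorings of the edges, those in which
opposite edges at each crossing have different colors. A move inside $B$ does
not alter the shading outside $B$. Thus orientations of $D$ and $D'$ agree
outside $B$ if and only if their colorings do.

\begin{lem}\label{lem-basis}
For each orientation $o$ of $D$, exactly one state $s_o$ has the coloring of $o$.
The complex $C(D,W)$ is the direct sum of the subcomplexes $\Z s_o$ and an
acyclic subcomplex spanned by the other states. Hence the classes $[s_o]$ form
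a $\Z$-basis of its cohomology.
\end{lem}

\begin{proof}
By ($*$), the map $d$ preserves the colors of the edges. So $C(D,W)$ is the direct
sum of subcomplexes $C_\kappa$, one for each coloring $\kappa$ of the edges.
A state in $C_\kappa$ is a choice, at every crossing, of a smoothing which joins
edges of equal color. There is one such smoothing if the colors around the
crossing are $a,a,b,b$ in cyclic order, there are two if the four colors are
equal, and there is none otherwise.

If $\kappa$ is alternating, every crossing is of the first kind, and $C_\kappa$
has exactly one state. If it is not, then either $C_\kappa=0$ or some crossing
has four equal colors. By \eqref{eq-table}, the saddle at that crossing takes the
states of $C_\kappa$ with the $0$-smoothing there bijectively, up to signs, to
those with the $1$-smoothing. So $C_\kappa$ is the mapping cone of an
isomorphism, and is acyclic.
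\end{proof}

\begin{lem}\label{lem-move}
For every move from $D$ to $D'$ inside a disk $B$, we have
$$f_*[s_o]=\sum_{o'}\pm[s_{o'}],$$
where $o'$ runs over the orientations of $D'$ which agree with $o$ outside $B$.
\end{lem}

\begin{proof}
For a Reidemeister move there is exactly one such $o'$, and $o\mapsto o'$ is a
bijection. By (R) and ($*$), every state in $f(s_o)$ has the colors of $s_o$
outside $B$. So Lemma~\ref{lem-basis} gives $f_*[s_o]=n_o[s_{o'}]$ with
$n_o\in\Z$. Since $f_*$ is an isomorphism over $\Z$, we have $n_o=\pm1$.

For a Morse move, $B$ contains no crossing, so every coloring of $D'$ which agrees
with that of $s_o$ outside $B$ is alternating. There are two such colorings for
a birth, and one for a death. For a saddle there is one if the two arcs in $B$
have the same color, and none otherwise. In each case \eqref{eq-table} says that
$f(s_o)$ is a signed sum of the corresponding states.
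\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Any movie of $F$ ends with the death of a single circle. Omitting this move
leaves a movie of the surface $S$ obtained from $F$ by removing a disk, and
$\psi_F=\epsilon'\circ\psi_S$. The element $\psi_S(1)\in V'=\Z[X]$ has degree
$\chi(S)=1-2g$, so
$$\psi_S(1)=cX^g\quad\text{for some } c\in\Z.$$

Now put $t=1/4$ and apply Lemma~\ref{lem-move} to the moves in turn. This writes
$\psi_S(1)$ as a sum with one term $\pm a$ or $\pm b$ for each way of orienting
all the diagrams so that consecutive ones agree outside the disk of the move.
Such a choice is the same thing as an orientation of $S$. Being connected and
orientable, $S$ has exactly two orientations, and they induce opposite
orientations on the final circle. Therefore
$$\psi_S(1)\big|_{t=1/4}=\pm a\pm b.$$
On the other hand $X=(a-b)/2$, so $cX^g$ becomes $2^{-g}c\,(a+(-1)^gb)$.
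Comparing the coefficients of $a$ gives $c=\pm2^g$. Hence, back in $\Z[t]$,
$$\psi_F(1)=\pm2^g\,\epsilon'(X^g)=
\begin{cases}
0 & \text{if $g$ is even},\\
\pm 2^g\,t^{(g-1)/2} & \text{if $g$ is odd}.
\end{cases}$$
This proves the theorem. Corollary~\ref{cor-KJ} is the case $g=1$, $t=0$.
\end{proof}

\end{document}
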